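# Path Blocking at Arbitrarily Low Density in Counter Chemotactic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-lane counter chemotactic flow of Fujii, Awazu, and Nishimori is analyzed rigorously by following its vacancies. Simulations at fixed length had found a jam only above a critical density. We prove the following: *i)* opposing streams of any positive density are stopped, with high probability, by an entangled cluster whose size does not depend on the path length $L$; the flux is then exactly zero for a time of order $L^2$, and forever if $L=\infty$; *ii)* the number of particles that cross the middle of this cluster by time $t$ grows with exponent $1/4$; *iii)* with one vacancy, the stationary flux has a closed form for all parameters. Results *i)* and *ii)* hold for evaporation rates $0$ and $1$ at any chemotactic strength, and for all evaporation rates when chemotaxis is weak.

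---

Oppositely moving particles that share a narrow path tend to block one another, as in driven lattice gases [1] and ant traffic [2,3]. Fujii, Awazu, and Nishimori [4] simulated a two-lane flow with pheromone at $L=500$. They found free flow up to a density of about $0.07$ without evaporation, and about $0.09$ at evaporation rate $0.3$. Later they fitted the outflow of a blocking cluster and obtained the threshold as a saddle-node bifurcation of a Langevin equation [5]. A conjectured criterion of Kafri et al. [6] suggests instead that a cluster whose outflow vanishes with its size should grow at every density. We know of no proof of either picture for this model.

Here we prove that no density is low enough to protect opposing streams from blocking, and we derive the evaporation dependence of the outflow in the densest case. The main difficulty is that an isolated vacancy feels no drift inside the cluster. Vacancies therefore keep reaching its center and mixing the two species. We show that collisions between vacancies push them outward so effectively that they arrive only one at a time.

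The model of Ref. [4] is as follows. There are $L$ columns of two cells, and each cell holds at most one particle, traveling right or left. We use the continuous-time form of the random sequential update, in which each cell is selected at rate 1. A selected particle aims at the first empty cell in the order forward, diagonally forward, side, diagonally backward, backward. It moves with probability $Q$ if that cell carries pheromone, and with probability $q$ otherwise, where $0<q\le Q$. A vacated cell keeps pheromone with probability $1-f$, and pheromone on an empty cell evaporates at rate $f$. Particles reverse direction at their destination edge. The flux $J$ counts arrivals at one edge per unit time.

First, we state the result on blocking. We assume one of the following:

- $f=0$ with pheromone everywhere, or $f=1$ with none on empty cells. Here $Q$ and $q$ are arbitrary.
- $f$ and the initial pheromone are arbitrary, and $Q/q\le\kappa_0$, where $\kappa_0>1$ is an absolute constant.

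We choose the time unit so that each particle aiming at vacancy $k$ enters it at a rate $\gamma_k\in[1,\kappa]$, with $\kappa\le\kappa_0$. Nothing else about the pheromone is used for Theorem 1.

Let $L$ be even or infinite, and label the columns by half-integers $x$ with the origin in the middle. Initially, particles at $x<0$ travel right and those at $x>0$ travel left. Let $n<L/2$ be the largest integer such that all columns with $|x|<n$ are full. Suppose that $(0,m)$ and $(-m,0)$ each contain at least $\rho m$ particles, for every integer $m\le L/2$. For convenience, the clock starts at $t=n^2$.

**Theorem 1.** *Let $0<\epsilon\le1/20$ and $\delta=\epsilon/1000$. There is $n_0(\epsilon)$ such that, if $n\ge n_0$ and $n^{-\delta}\le\rho\le1$, the following hold with probability at least $1-n^{-\delta}$.*

*(a) For all $t\le L^2$, every particle that has ever crossed the origin is within $t^{1/4+\epsilon}$ of it. In particular, no particle reaches its destination, and at most $4t^{1/4+\epsilon}+2$ have crossed.*

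*(b) For $n^3\le t\le L^2$, at least $t^{1/4-\epsilon}$ particles have crossed.*

The cluster need not be prepared by hand. Fill the cells of the two streams independently with any density $\rho>0$, and take $n$ large depending only on $\rho$. The $2n$ central columns are full with probability $\rho^{4n}$. Given this, the density condition holds with probability at least $1/2$, by the Chernoff bound. Hence **the probability of blocking stays bounded away from zero as $L\to\infty$, at every density.**

The second result has no restriction on the parameters.

**Theorem 2.** *With $N=2L-1$ particles and $L\ge2$, the long-time flux is*

$$
J=\frac{2}{(3L-5)\left[(L-2)/\bar\gamma_5+2/\bar\gamma_3\right]},\qquad
\bar\gamma_m=\frac{q\,(mQ+f)}{mq+f+mf(Q-q)}. \tag{1}
$$

Thus $J\simeq2\bar\gamma_5/(3L^2)$. With twenty vacancies, Ref. [5] fitted the outflow of an $N$-particle cluster by a multiple of $[q+(Q-q)(1-f)^3]N^{-1.85}$. For $Q=0.95$ and $q=0.25$, that bracket is $0.929$ at $f=0.01$ and $0.490$ at $f=0.3$. Equation (1) gives $\bar\gamma_5=0.919$ and $0.486$ without any fitting.

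Next, we examine the motion of the vacancies, on which the proofs rest. Below, $\mathcal L$ is the generator, and $C,c>0$ are constants that depend at most on $\epsilon$. We take $n$ large, and $\kappa_0$ close to 1 independently of $\epsilon$.

Put $w=t^{1/4+\epsilon}$ and $b=t^{1/2-\epsilon}$. Let $\sigma$ be the first time at which either a particle that has crossed lies outside $[-w,w]$, or two vacancies lie in $[-b,b]$. All drift estimates concern times before $\sigma$, when every particle outside $[-w,w]$ is heading inward. Let $\nu$ be the net number of vacancies that have crossed the origin to the right. Before $\sigma$ we have $|\nu|\le4w+2$.

Label the vacancies in order by half-integers $k$, with the sign of $k$ giving the initial side. Let $z_k$ be the column of vacancy $k$, and call $d_k=z_{k+1}-z_k$ a *gap*. Missing vacancies are placed at infinity. Sideways moves leave every $z_k$ unchanged. The priority rule gives two facts.

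(R1) Call a gap *long* if $d_k\ge3$. The two particles at either end of such a gap enter the adjacent vacancy column, whatever their directions. So each end moves into the gap at a total rate in $[2,2\kappa]$, and moves the other way at no greater rate. A vacancy between two long gaps is *single*. It jumps each way at rate $2\gamma_k$.

(R2) A *group* is a maximal chain of two or more vacancies joined by gaps $d\le2$. Groups lie in $|x|\ge b-2$. The innermost vacancy of a group moves inward at rate at most $2\kappa$. The outermost moves outward at rate at least 2, unless it is at the edge of the system. All other moves occur at *contacts*, which are gaps with $d=2$, or gaps with $d=1$ whose outer column is half filled. The inner vacancy of a contact moves outward at rate at least 1.

An empty column is created only at a contact with $d=1$, at rate at most $\kappa$. Call a maximal run of empty columns a *pocket*. If there are particles beyond a pocket, its outermost column receives one at rate at least 1. At its inner end, every group begins with a contact or a pocket, the pocket possibly preceded by one vacancy.

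Fix $T=2^jn^2\le2L^2$ with $j\ge1$. Let $\ell$ be a half-integer nearest to $T^{1/2-2\delta}$, and set

$$
R=\ell/5,\qquad r=T^{1/2-22\delta},\qquad K=T^\delta .
$$

For $t\in[T/16,T]$ we have $K^2\ll w\ll b\ll r\ll R$.

We use one elementary estimate three times. Suppose that $Z\ge0$ satisfies $\mathcal LZ\le\lambda(Z_*-Z)$ from time $t_0$ until a stopping time $\tau\le T$. Suppose also that $\lambda\ge T^{\delta-1}$ and $Z(t_0)\le T^CZ_*$. Then

$$
P\big(Z\text{ reaches }A\text{ during }[t_0+T/16,\tau]\big)\le C\lambda TZ_*/A. \tag{2}
$$

Indeed, the mean of $Z$ on the event of not having stopped falls below $2Z_*$ during the wait, and $Z-\lambda Z_*t$ is a supermartingale. No wait is needed if $Z(t_0)\le Z_*$. When a starting time below would precede $n^2$, we start at $n^2$ instead. In that case $\ell\le n$, and the packed initial cluster gives $Z\le Z_*$ in all three applications.

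**Lemma 1.** *Except with probability $CT^{-\delta}$, the interval $[-R,R]$ contains at most $K$ vacancies at all times of $[T/8,T]$ up to $\sigma$.*

*Proof.* Rank the particles in order of position by half-integers, in the same way as the vacancies. Then $p_k=2z_k-k$ is the rank of a particle next to vacancy $k$ in this order. It changes only when that vacancy jumps, and then by $\pm2$. Define the depths of vacancy $k$ and of gap $k$ by

$$
D_k=(\ell-|p_k|)_+,\qquad E_k=\big(\ell-(p_k)_+-(-p_{k+1})_+\big)_+ .
$$

Thus $E_k$ is the depth of the inner end of the gap, or $\ell$ if the gap straddles rank zero. Within a group, $p_k$ has the sign of $z_k$, since $|\nu|\ll b$.

The particle of rank $1/2$ stays within $O(w)$ of the origin. Beyond $w$, a particle can step outward only from a column shared with its predecessor. By induction over the jumps, rank $i\le\ell+3$ never passes column $2\ell/\rho+i$, and likewise on the left. So all vacancies with $|p_k|<\ell+2$ lie within $X=4\ell/\rho\ll L$ of the origin.

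Let $\psi(0)=1$, let $\psi=0$ on $[1,2]$, and let $\psi'(s)=\log(2\ell/s)/\log\ell$ on $[2,2\ell]$. Put

$$
\tilde d_k=\min(d_k,E_k),\qquad \Psi_k=E_k\psi(\tilde d_k),\qquad
F=\ell^2+\sum_kD_k^2+\frac14\sum_k\Psi_k .
$$

Call long gaps and contacts *open*. Let $a$ be the number of open gaps with $E_k>0$. Since $p_{k+1}-p_k=2d_k-1$, the depth falls by at least $\tilde d_k$ from open gap $k$ to the next open gap further out. Comparison with the harmonic series, followed by the Cauchy–Schwarz inequality, gives

$$
\sum\frac{\tilde d_k}{E_k}\le C\log\ell,\qquad
\sum\frac{E_k}{\tilde d_k}\ge\frac{c\,a^2}{\log\ell}, \tag{3}
$$

where the sums run over these $a$ gaps. Every jump is made into an open gap. Hence the jumps that change $F$ have total rate $O(a+1)$, and each changes $F$ by $O(\ell)$. We now list the contributions to $\mathcal LF$, omitting terms whose total is $O(a+1)$.

*The sum of $D_k^2$.* A single vacancy contributes at most $O(1)$, because $|p|$ is convex. An inward jump adds at most $4D_k+4$, and an outward jump removes at least $(4D_k-4)_+$. Across a group, the depth falls by at most $O(1)$ plus three times the number of its contacts of positive depth. By (R2), a group with inner depth $D_{\rm in}$ therefore contributes at most

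$$
8(\kappa-1)D_{\rm in}-4\sum_{\rm contacts}E_k. \tag{4}
$$

*The terms $\Psi_k$ with $d_k\le2$.* If $d_k=2$, the gap widens at rate at most $4\kappa$, and then $\Psi_k\le E_k+2$. If $d_k=1$, it closes only at a contact, at rate at most $\kappa$, with the same bound. If $d_k=0$, any jump of either vacancy removes the whole term $\Psi_k=E_k$. So each contact adds at most $\kappa E_k$ to $\mathcal LF$, and each pocket subtracts a quarter of its depth. We charge the first term of (4) to the innermost contact or pocket of the group. For $\kappa\le1+1/64$, this leaves at most $-2E_k$ for each contact, and minus one eighth of the depth for each pocket.

*The terms $\Psi_k$ with $d_k\ge3$.* The term is $O(1)$ before and after any jump if $E_k<2$, so suppose that $E_k\ge2$. A jump of one end changes $(E,d)$ to $(E-s,d-1)$ or to $(E+s',d+1)$, with $0\le s'\le s\le2$. The second jump cannot decrease $\Psi_k$. By (R1), we may raise its rate to that of the first.

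If $d<E$, we bound $\Psi_k$ after the jumps by $E\psi(d)$, evaluated at the new values. The second difference is then at most $4-E/[(d+1)\log\ell]$. If $d\ge E$, we use $E\psi(E)$ instead, whose second difference is at most $C$. In both cases the contribution is at most $C-cE_k/(\tilde d_k\log\ell)$.

Let $D^*$ be the greatest depth in an empty column, or zero if there is none. Adding the contributions and using (3), we obtain

$$
\mathcal LF\le C(a+1)-c\,a^2/\log^2\ell-cD^*. \tag{5}
$$

A vacancy of positive depth that is alone in its column is the outer end of one of the $a$ open gaps. There are at most $CX$ other vacancies of positive depth. Hence $F\le C\ell X(a+1+D^*)$.

For a fixed integer $h$, the jump bounds and $F\ge\ell^2$ give $\mathcal LF^h\le hF^{h-1}[\mathcal LF+C(a+1)]$. With (5), this yields

$$
\mathcal LF^h\le hF^{h-1}\left[C\log^2\ell-\frac{cF}{\ell X}\right].
$$

Thus (2) applies to $Z=F^h$ from $t_0=T/16$, with $\lambda=c/(\ell X)$ and $Z_*=(C\ell X\log^2\ell)^h$. Note that $X\le4\ell T^{\delta/2}$. Taking $h=\lceil6/\delta\rceil$, we find $F<K\ell^2/4$ except with probability $T^{-1}$. Every vacancy in $[-R,R]$ has $D_k\ge\ell/2$, so there are at most $K$ of them. ∎

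**Lemma 2.** *Except with probability $CT^{-\delta}$, the interval $[-r,r]$ contains at most two vacancies at all times of $[T/4,T]$ up to $\sigma$.*

*Proof.* Start at $T/8$, and stop if the bound of Lemma 1 fails. Let $\chi$ be smooth and nonincreasing, equal to 1 on $[0,1/4]$ and to 0 on $[1/2,\infty)$. For $y\in\mathbb R^3$, put $g(y)=|y|^{-1/2}\chi(|y|/R)$, and define

$$
W_0=\sum_{i<j<k}g(z_i,z_j,z_k),\qquad
V_k=\left|\frac{\partial W_0}{\partial z_k}\right|,\qquad
W=W_0+\frac14\sum_{\text{empty columns}}V_k .
$$

The last sum has one term for each empty column. An outward move of any vacancy decreases $W_0$.

The derivative $\phi=|\partial_1g|$ satisfies $|\nabla\phi|\le C\phi/b+CR^{-5/2}$ for $|y_1|\ge b/2$. The errors of order $R^{-5/2}$ contribute at most $CK^5R^{-5/2}$ to $\mathcal LW$ in total, and we omit them until (7).

A group that affects $W$ has at most $K$ members and width at most $2K$. By the symmetry of $g$, its $V_k$ all equal a common value $V$ up to $O(KV/b)$. Moreover, $\partial_k^2W_0=O(V/b)$ for its members, and one jump of any vacancy changes their $V_k$ by $O(V/b)$.

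Suppose that the group has $n_{\rm c}$ contacts and $n_{\rm p}$ pockets, so that $n_{\rm c}+n_{\rm p}\ge1$. By (R2), its jumps and its empty columns together contribute at most

$$
\left[2(\kappa-1)-\left(1-\frac\kappa4\right)n_{\rm c}-\frac14n_{\rm p}+O\!\left(\frac{K^2}{b}\right)\right]V\le-\frac V8. \tag{6}
$$

This is at most the sum of $2\partial_k^2W_0$ over the group, which is $O(KV/b)$. For an upper bound, we may therefore treat every vacancy as single.

Every triple has $|y|\ge b$, so lattice corrections to the second derivatives are negligible. For rates $\gamma_i\in[1,\kappa]$,

$$
\sum_{i=1}^3\gamma_i\partial_i^2|y|^{-1/2}\le\left(\frac54\kappa-\frac32\right)|y|^{-5/2}.
$$

Since $W\le CW_0+CK^5R^{-1/2}$, we conclude that

$$
\mathcal LW\le-cW/R^2+CK^5R^{-5/2}. \tag{7}
$$

Three vacancies in $[-r,r]$ would give $W\ge cr^{-1/2}$. By (2), this has probability at most $C(T/R^2)K^5(r/R)^{1/2}\le CT^{-\delta}$. ∎

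For two vacancies, diffusion alone is recurrent, so the asymmetry of their collisions becomes essential. We use a test function of the kind introduced for oblique reflection in a wedge by Varadhan and Williams [7].

**Lemma 3.** *Except with probability $CT^{-\delta}$, the time $\sigma$ does not occur in $[T/2,T]$ through two vacancies lying in $[-b,b]$.*

*Proof.* Start at $T/4$, and stop if the bound of Lemma 2 fails. On the half-plane $y_1\le y_2$, let $\theta\in[-\pi/2,\pi/2]$ be the angle from the ray $y_1=-y_2<0$. Put

$$
u(y)=|y|^{-1/16}\cos(\theta/12).
$$

At lattice points on the diagonal, replace this value by

$$
u(z,z)=\tfrac12\big[u(z-1,z)+u(z,z+1)\big]+|z|^{-33/16}.
$$

Consider a pair with gap $d$, with $|y|\ge b$, and with no third vacancy within distance 2. We claim that

$$
\mathcal Lu\le-cu/|y|^2. \tag{8}
$$

For $d\ge3$, this follows from $\Delta u=(16^{-2}-12^{-2})u/|y|^2$ when $\kappa$ is close to 1. For $d=0$, the inward and outward rates are equal, so the added term gives (8).

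For $d=1,2$, we may assume by symmetry that $y_1>0$. To leading order,

$$
\partial_1u=-(\alpha+\beta)\xi,\qquad\partial_2u=-(\alpha-\beta)\xi,
$$

where $\xi=|y|^{-17/16}/\sqrt2$, $\alpha=\frac1{16}\cos\frac\pi{24}$, and $\beta=\frac1{12}\sin\frac\pi{24}<\alpha/5$.

At $d=2$, the inner vacancy moves symmetrically and the outer one moves only outward. The leading drift is $2\gamma_2\partial_2u<0$.

At $d=1$, the inner vacancy moves inward at rate $2\gamma_1$ and outward at rate $\gamma_1$. The outer one moves outward at rate $2\gamma_2$. The leading drift is

$$
\gamma_1\left[-2\partial_1u+\tfrac12(\partial_1u+\partial_2u)\right]+2\gamma_2\partial_2u
=\big[\gamma_1(\alpha+2\beta)-2\gamma_2(\alpha-\beta)\big]\xi ,
$$

which is negative for $\kappa<8/7$. In both cases the remainder is $O(|y|^{-33/16})$, so (8) holds.

Now put $u_0=2(r/2)^{-1/16}$. Choose a smooth convex $\Theta$ that vanishes on $[0,u_0]$, has slope 1 beyond $2u_0$, and satisfies $\Theta''\le C/u_0$. Set $U=\sum_k\Theta(u(z_k,z_{k+1}))$. Only a pair within $r/2+2$ of the origin can affect $U$. There is at most one such pair, and it is isolated. From (8) and $\Theta(u)\le u\Theta'(u)$, we obtain

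$$
\mathcal LU\le-cU/r^2+Cr^{-33/16}.
$$

Two vacancies in $[-b,b]$ give $U\ge cT^{-(1/2-\epsilon)/16}$. By (2), this has probability at most $CT^{44\delta-978\delta/16}\le CT^{-\delta}$. ∎

We now turn to the mixing caused by the lone central vacancy. Transport by a single random vacancy has been studied in Refs. [8,9]. In the present geometry it reduces exactly to a simple random walk. For a tagged particle in column $x$, define

$$
M=3x+\sum_k\big[\operatorname{sgn}(z_k-x)-\operatorname{sgn}k\big]. \tag{9}
$$

Suppose that a single vacancy is in column $x+1$. The tagged particle enters it at rate $\gamma$, changing $M$ by $+1$. The other particle in column $x$ enters it at the same rate, changing $M$ by $-1$. The case of column $x-1$ is the mirror image. A single vacancy in column $x$ leaves to either side at rate $2\gamma$, changing $M$ by $\pm1$. No other move changes $M$.

Hence, while $|x|\le b/2$, the successive values of $M$ form a simple symmetric random walk. Also, $|M-3x-2\nu|\le2$.

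*Proof of Theorem 1(a).* Write $b_T=b(T/2)$. We first bound $\nu$. Let $\omega$ be a smooth odd step function, equal to 1 on $[1/2,\infty)$. The quantity $\frac12\sum_k[\omega(z_k/b_T)-\operatorname{sgn}k]$ differs from $\nu$ by $O(1)$. On $[T/2,T]$, its drift and its variance rate are both $O(b_T^{-2})$. By Doob's inequality, $\nu$ changes by at most $CT^{2\epsilon}$ there, except with probability $CT^{-2\epsilon}$. Summing over $T$, we may assume that

$$
|\nu(t)|\le Ct^{2\epsilon}\quad\text{up to }\sigma. \tag{10}
$$

Tag a particle from the time it first crosses the origin, and let $Y$ be its distance to the nearest vacancy. Let $v(Y)=Y-Y^2/b_T$ for $Y\le b_T/2$, and let $v$ be constant beyond. The moves listed after (9) give

$$
\mathcal Lv\ge\tfrac12\,\mathbf 1_{\{Y\le1\}}-C/b_T .
$$

So from any state in $[T/2,T]$, the expected number of further steps of $M$ before $T$ and $\sigma$ is at most

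$$
C(b_T+T/b_T)\le CT^{1/2+\epsilon}.
$$

By the Markov property, this number has an exponential tail. It is therefore at most $T^{1/2+\epsilon+\delta}$, except with probability $Ce^{-cT^\delta}$. With the same exceptional probability, the random walk moves at most $T^{1/4+\epsilon/2+\delta}$ in that many steps.

At most $CT^{1/4+\epsilon}$ particles have crossed before $T$ and $\sigma$, so these bounds hold for all of them together. By (10), their displacement, summed over all dyadic intervals up to $T$, is at most $CT^{1/4+3\epsilon/4}<w(T/2)$. Thus no crossed particle triggers $\sigma$. Together with Lemma 3, this gives $\sigma>L^2$, except with probability $C\sum_TT^{-\delta}\le Cn^{-2\delta}$. ∎

*Proof of Theorem 1(b).* Stop at $\sigma$ or when (10) fails; these events have already been counted. Fix a dyadic $T\in[n^3/2,L^2]$, and put

$$
s=T^{1-\epsilon},\qquad m=\lceil2T^{1/4-\epsilon}\rceil,\qquad m'=T^{1/4-\epsilon/2}.
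$$

At time $s$, the interval $(0,m)$ holds at least $2m-1$ particles. Follow one of them until $M$ has fallen by $4m$ or risen by $m'$. By (10), a fall means that it has crossed the origin. The rise comes first with probability at most $4m/m'$. The expected number of steps is at most $Cmm'$, and so is the expected time spent with $Y\le1$.

It remains to show that this walk finishes by time $T$. When $Y\ge2$, the nearest vacancy approaches at rate at least 2 and recedes at no greater rate. The same holds for the distance $Y_0$ from a fixed central column to its nearest vacancy. Hence $\mathcal LY_0^2\le C$, and the mean of $Y(s)$ is at most $C\sqrt s$.

Stop also when $Y\ge\sqrt T$. Until then,

$$
\mathcal L\left(Y-\frac{Y^2}{4\sqrt T}\right)\le C\,\mathbf 1_{\{Y\le1\}}-\frac{c}{\sqrt T}.
$$

By optional stopping, the probability of reaching $Y\ge\sqrt T$, or of still running at time $T$, is at most

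$$
C(\sqrt s+mm')/\sqrt T\le CT^{-\epsilon/2}.
$$

So each particle fails to cross with probability at most $CT^{-\epsilon/2}$. By Markov's inequality, at least $m$ particles cross, except with probability $CT^{-\epsilon/2}$. Summing over dyadic $T$ proves (b). The total exceptional probability is at most $Cn^{-2\delta}\le n^{-\delta}$. ∎

Finally, we treat the path with one vacancy, for which the same walk gives the flux exactly.

*Proof of Theorem 2.* Number the columns $0,\dots,L-1$, and let $z$ be the column of the vacancy. Every neighbor of the vacancy aims at it. There are $m=5$ neighbors in an interior column and $m=3$ in an edge column, and all enter at the same rate. The vacancy therefore performs a simple random walk on the neighbor graph, visiting cells with frequency proportional to $m$.

The vacancy starts each stay with pheromone with probability $1-f$. Its mean holding time is thus

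$$
\frac f{mq}+(1-f)\left[\frac1{mQ+f}+\frac f{mQ+f}\cdot\frac1{mq}\right]=\frac1{m\bar\gamma_m}.
$$

Of its $m$ possible jumps, $m-1$ change its column. Such jumps therefore occur at the long-time rate

$$
\frac{4(L-1)}{(L-2)/\bar\gamma_5+2/\bar\gamma_3}. \tag{11}
$$

As in (9), the quantity $3x+\operatorname{sgn}(z-x)$ of each particle performs a simple random walk on $\{0,\dots,3L-3\}$, reflected at the ends. The particle enters an edge column when this walk reaches $1$ or $3L-4$. A round trip between these points takes $2(3L-3)(3L-5)$ steps on average.

Each jump counted in (11) advances exactly three of these walks, namely those of the three particles in the two columns involved. Multiplying (11) by $3/[2(3L-3)(3L-5)]$ gives (1). ∎

Equation (1) also suggests why moderate evaporation delays the jam. A vacancy is always a freshly vacated cell and often carries pheromone, whereas a free particle mostly meets cells that have lost it. At the parameters of Ref. [4], the ratio of $\bar\gamma_5$ to the free speed is $1$ for $f=0$ and about $1.94$ for $f=0.3$. Inserting this ratio and an $N^{-2}$ outflow into the balance of Ref. [5] raises the threshold by a factor $1.94^{1/3}\approx1.25$, close to the reported $0.09/0.07$. This estimate is heuristic and is not used in the proofs.

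In summary, we have established three properties of the counter chemotactic flow. I) Opposing streams have no critical density for blocking: at every density, a cluster of bounded size stops an infinite path forever with high probability. II) Transport across that cluster grows with exponent $1/4$. III) The one-vacancy flux decays as $L^{-2}$, with an exact dependence on evaporation.

Theorem 1 is asymptotic, and it does not cover $0<f<1$ at the ratio $Q/q=3.8$ used in Ref. [4]. It also leaves open the stationary flux at fixed density from a mixed initial state, where many clusters compete for particles. Extending the group estimates (4) and (6) to strong chemotaxis, and controlling this competition, are the natural next steps.

---

[1] B. Schmittmann, K. Hwang, and R. K. P. Zia, Europhys. Lett. **19**, 19 (1992).

[2] A. John, A. Schadschneider, D. Chowdhury, and K. Nishinari, J. Theor. Biol. **231**, 279 (2004).

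[3] A. Kunwar, A. John, K. Nishinari, A. Schadschneider, and D. Chowdhury, J. Phys. Soc. Jpn. **73**, 2979 (2004).

[4] M. Fujii, A. Awazu, and H. Nishimori, J. Phys. Soc. Jpn. **78**, 073801 (2009).

[5] M. Fujii, A. Awazu, and H. Nishimori, Phys. Rev. E **82**, 015102(R) (2010); arXiv:1002.0305.

[6] Y. Kafri, E. Levine, D. Mukamel, G. M. Schütz, and J. Török, Phys. Rev. Lett. **89**, 035702 (2002).

[7] S. R. S. Varadhan and R. J. Williams, Commun. Pure Appl. Math. **38**, 405 (1985).

[8] M. J. A. M. Brummelhuis and H. J. Hilhorst, J. Stat. Phys. **53**, 249 (1988).

[9] Z. Toroczkai, G. Korniss, B. Schmittmann, and R. K. P. Zia, Europhys. Lett. **40**, 281 (1997).
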